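\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\baselineskip15pt

\title[The Roe--Strichartz theorem]{An elementary proof of the Roe--Strichartz theorem for Riemannian symmetric spaces of noncompact type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ray and Sarkar extended a theorem of Roe and Strichartz to all Riemannian symmetric spaces of noncompact type: a doubly infinite sequence of normalized iterates of the Laplacian which is bounded in a Hardy-type norm consists of eigenfunctions. We derive their theorem from one pointwise identity and integration by parts. No Fourier transform, Abel transform, Schwartz space or heat kernel is needed. We also give a short direct proof of the second assertion of the theorem, the Poisson representation at the bottom of the spectrum.
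\end{abstract}
\maketitle

\section{Introduction}

Roe \cite{Roe} characterized the sine function by a common bound on its derivatives and antiderivatives. The version of this result in several variables is due to Strichartz \cite{Str}.

\begin{theorem}[Strichartz]\label{str}
If $\{f_j\}_{j\in\Z}$ is a uniformly bounded sequence of functions on $\R^n$ and $\Delta f_j=f_{j+1}$ for every $j$, then $\Delta f_0=-f_0$.
\end{theorem}

The same statement is false on hyperbolic $3$-space \cite{Str}, so a symmetric space $X=G/K$ of noncompact type calls for a different size condition. In rank one, Kumar, Ray and Sarkar \cite{KRS} used the weak $L^2$-norm. In arbitrary rank, Ray and Sarkar \cite{RS} compared the functions with the spherical function $\phi_0$ and obtained the theorem below. Our purpose is to give an elementary proof of it. (The notation is explained in Section 2.)

\begin{theorem}[Ray--Sarkar]\label{main}
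Fix $\alpha\in\R$, $1\le p\le\infty$ and $C_p>0$. Suppose that measurable functions $f_j$ on $X$ satisfy, for every $j\in\Z$,
\begin{enumerate}
\item[(i)] $\Delta f_j=(\alpha^2+|\rho|^2)f_{j+1}$,
\item[(ii)] $\|f_j(\cdot\,a)\|_{L^p(K)}\le C_p\,\phi_0(a)$ for all $a\in\overline{A^+}$.
\end{enumerate}
Then the following hold.
\begin{enumerate}
\item[(a)] $\Delta f_0=-(\alpha^2+|\rho|^2)f_0$.
\item[(b)] Let $\alpha=0$. If $p>1$, then $f_0=P_0F$ with $F\in L^p(K/M)$. If $p=1$, then $f_0=P_0\mu$ with $\mu$ a finite measure on $K/M$, signed or complex according as $f_0$ is real or complex.
\end{enumerate}
\end{theorem}

The proof of (a) in \cite{RS} has three stages. Translations and the heat kernel reduce the problem to $K$-invariant tempered distributions. The Schwartz space isomorphism theorem for the Abel transform carries these to Euclidean space. There one shows that the Fourier transform is supported on a sphere, and finishes by the argument of Strichartz and of Howard and Reese \cite{HR}. Part (b) is quoted from the work of Ben Sa\"id, Oshima and Shimeno \cite{BOS} on Fatou theorems and Hardy-type spaces. Later results of this kind in other settings, such as \cite{BKS,NS,PB}, also rest on Fourier analysis, and we know of no other proof of Theorem \ref{main} in arbitrary rank. For Roe's original theorem there is an abstract approach through one-parameter groups, due to Wallen \cite{Wal}.

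We replace all three stages by the following identity. If $u$ is a real function on a Riemannian manifold, $v=-\Delta u$ and $d=v-u$, then
\begin{equation}\label{identity}
|\nabla d|^2+d^2=\bigl(|\nabla v|^2-v^2\bigr)-\bigl(|\nabla u|^2-u^2\bigr)-2\dv(d\,\nabla u).
\end{equation}
Applied to consecutive terms of the normalized sequence, it says that the energy density of their difference is a divergence on $\Z\times X$. Taking differences therefore lowers the growth of the energy by one power of the radius. As $\int\phi_0^2$ grows only polynomially on balls, a difference of high order vanishes, and (a) follows. This argument occupies Section 3.

Part (b) is proved in Section 4, from Harnack's inequality and weak compactness. We do not use \cite{BOS}. That paper concerns joint eigenfunctions of all invariant differential operators, so in higher rank an additional step is needed before it can be applied to an eigenfunction of $\Delta$ alone. Lemma \ref{mean} provides this step as well.

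Several ingredients are borrowed. Combining cut-off functions, Caccioppoli's inequality and polynomial growth is the method of Shnol's theorem \cite{Shn,BLS}. The last step of Section 3.1, which uses the bound in $j$ to pass from a generalized eigenfunction to an eigenfunction, appears in \cite{Str,HR}. Smoothing over $K$ is a variant of the reduction to $K$-types mentioned in \cite{KRS}. The proof of Lemma \ref{mean} adapts the classical proof that bounded harmonic functions on $\Z^n$ are constant \cite[Ch.~1]{DY}. The lemma itself, and the use of Harnack's inequality in it, belong to the theory of positive eigenfunctions of Furstenberg \cite{Fur} and Karpelevi\v c \cite{Kar}. Finally, inverting the Poisson transform by averages over large regions of $X$ is an idea from \cite{Str89}; see also \cite{Kai}. Our contribution is the use of \eqref{identity} on $\Z\times X$, and a proof of such an inversion at the bottom of the spectrum which needs no asymptotic expansions.

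\section{Notation and Preliminaries}

We follow the notation of \cite{RS}. Thus $G$ is a connected noncompact semisimple Lie group with finite centre, $G=KAN$ is an Iwasawa decomposition, and $H(x)\in\mathfrak a$ is defined by $x\in K\exp H(x)N$. We write $M$ for the centralizer of $A$ in $K$, $\rho$ for the half-sum of the positive roots with multiplicities, and $G=K\overline{A^+}K$ for the polar decomposition. The Killing form gives $X=G/K$ its metric, its measure $dx$ and its Laplace--Beltrami operator $\Delta=\dv\nabla$. Let $\sigma(x)$ be the distance from $x$ to $eK$, and let $B_R=\{\sigma<R\}$. The Haar measure of $K$ has mass one.

Functions on $X$ are regarded as right $K$-invariant functions on $G$. On these $\Delta$ acts as the Casimir operator, which commutes with left and right translations.

Put $P(x,k)=e^{-\rho(H(x^{-1}k))}$. This kernel is smooth, positive and right $M$-invariant in $k$, and $P(kx,kk')=P(x,k')$. The Poisson transform of a function $F$ on $K/M$ is
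\[P_0F(x)=\int_KP(x,k)F(k)\,dk,\]
and that of a measure is defined in the same way. The spherical function $\phi_0=P_01$ is positive and $K$-biinvariant, and $\Delta\phi_0=-|\rho|^2\phi_0$.

Harish-Chandra's estimate \cite[\S4.6]{GV} says that $\phi_0(a)\le C(1+\sigma(a))^re^{-\rho(\log a)}$ on $\overline{A^+}$, for some $C$ and $r$. The density of $dx$ in polar coordinates is at most $Ce^{2\rho(\log a)}$. Hence there is $\nu>0$ such that
\begin{equation}\label{growth}
\int_{B_R}\phi_0^2\,dx=O(R^\nu)\quad\text{as }R\to\infty.
\end{equation}
This is the only result of harmonic analysis used for (a). For (b) we also need the two standard identities \cite[Ch.~IV, Proposition 2.2 and Lemma 4.4]{Hel}
\begin{align}
\int_K\phi_0(xky)\,dk&=\phi_0(x)\phi_0(y),\label{product}\\
\int_KP(x,k)P(y,k)\,dk&=\phi_0(y^{-1}x).\label{symmetry}
\end{align}

The functions in Theorem \ref{main} are locally integrable by (ii), and (i) is understood in the sense of distributions. Every $\Delta^mf_j$ is then locally integrable, so by elliptic regularity we may take the $f_j$ to be smooth. By the polar decomposition, (ii) now says that $\|f_j\|_{(p)}\le C_p$, where
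\[\|f\|_{(p)}=\sup_{x\in X}\phi_0(x)^{-1}\|f(\cdot\,x)\|_{L^p(K)}.\]
To turn this into a pointwise bound, set $f^\psi(x)=\int_K\psi(k)f(kx)\,dk$ for $f\in C^\infty(X)$ and $\psi\in C(K)$. Then
\begin{equation}\label{smooth}
\Delta(f^\psi)=(\Delta f)^\psi,\qquad |f^\psi|\le\|\psi\|_\infty\|f\|_{(p)}\,\phi_0,
\end{equation}
and $f^\psi\to f$ locally uniformly when $\psi$ runs through an approximate identity on $K$.

\section{Roe--Strichartz theorem for the Laplace--Beltrami operator}

\subsection{A version of the theorem for complete manifolds}
In this subsection $Y$ is any connected complete Riemannian manifold, $\sigma$ is the distance to a fixed point and $B_R=\{\sigma<R\}$.

\begin{theorem}\label{manifold}
Let $c>0$, and let $\Phi$ be a continuous function on $Y$ with $\int_{B_R}\Phi^2=O(R^\nu)$ as $R\to\infty$, for some $\nu$. If $u_j\in C^\infty(Y)$ satisfy $\Delta u_j=-c\,u_{j+1}$ and $|u_j|\le\Phi$ for all $j\in\Z$, then $u_1=u_0$.
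\end{theorem}

\begin{proof}
We may assume that the $u_j$ are real and, after scaling the metric, that $c=1$. Call any sequence $u=\{u_j\}_{j\in\Z}$ of real smooth functions with $\Delta u_j=-u_{j+1}$ a \emph{chain}. The differences $d_j=u_{j+1}-u_j$ form another chain $Du$. For a positive integer $R$ put
\[E_R(u)=\sum_{|j|\le R}\int_{B_R}h_j,\qquad\text{where } h_j=|\nabla u_j|^2+u_j^2.\]
We claim that every chain satisfies
\begin{equation}\label{gain}
E_R(Du)\le\frac4R\,E_{2R}(u).
\end{equation}

Let $q_j=|\nabla u_j|^2-u_j^2$. Adding the equalities
\begin{align*}
|\nabla u_{j+1}|^2-|\nabla u_j|^2&=|\nabla d_j|^2+2\langle\nabla d_j,\nabla u_j\rangle,\\
u_j^2-u_{j+1}^2&=d_j^2-2d_ju_{j+1}=d_j^2+2d_j\Delta u_j,
\end{align*}
we obtain \eqref{identity}, that is,
\[|\nabla d_j|^2+d_j^2=q_{j+1}-q_j-2\dv(d_j\nabla u_j).\]
Let $\eta(t)$ equal $1$ for $t\le1$, $2-t$ for $1\le t\le2$, and $0$ for $t\ge2$. Define
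\[\chi_j(x)=\eta\bigl(\max\{|j|,\sigma(x)\}/R\bigr).\]
These Lipschitz functions vanish unless $|j|<2R$ and $x\in B_{2R}$, and they have compact support because $Y$ is complete. Multiply the identity by $\chi_j$, then integrate by parts in $x$ and sum by parts in $j$. This gives
\[E_R(Du)\le\sum_{j\in\Z}\int_Y\Bigl((\chi_{j-1}-\chi_j)\,q_j+2d_j\langle\nabla u_j,\nabla\chi_j\rangle\Bigr).\]
Here $|\chi_{j-1}-\chi_j|$ and $|\nabla\chi_j|$ are at most $1/R$, while $|q_j|\le h_j$ and $2|d_j||\nabla u_j|\le 2h_j+h_{j+1}$. This proves \eqref{gain}.

Now let $u$ be the given chain. Integration by parts also gives Caccioppoli's inequality
\[\int_{B_R}|\nabla u_j|^2\le\int_Y|\nabla(\chi_0u_j)|^2=\int_Y\bigl(\chi_0^2\,u_ju_{j+1}+u_j^2|\nabla\chi_0|^2\bigr)\le2\int_{B_{2R}}\Phi^2,\]
so $E_R(u)=O(R^{\nu+1})$. Fix an integer $m>\nu+1$. Applying \eqref{gain} $m$ times, we find
\[E_R(D^mu)\le(4/R)^m\,E_{2^mR}(u)\longrightarrow0\quad\text{as }R\to\infty.\]
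The left side is nonnegative and nondecreasing in $R$, so $D^mu=0$. Thus for each $x$ the sequence $j\mapsto u_j(x)$ is a polynomial in $j$. It is bounded by $\Phi(x)$, and is therefore constant.
\end{proof}

\subsection{Proof of Theorem \ref{main}(a)}
Let $\psi\in C(K)$. By \eqref{smooth} and \eqref{growth}, Theorem \ref{manifold} applies to $u_j=(-1)^jf_j^\psi$, with $c=\alpha^2+|\rho|^2>0$ and $\Phi=C_p\|\psi\|_\infty\phi_0$. Hence $f_1^\psi=-f_0^\psi$. Letting $\psi$ run through an approximate identity we get $f_1=-f_0$, which by (i) is (a). \qed

\section{Poisson representation at the bottom of the spectrum}

\subsection{A mean value property}

\begin{lemma}\label{mean}
If $\Delta f=-|\rho|^2f$ and $\|f\|_{(p)}<\infty$, then
\[\int_Kf(xky)\,dk=f(x)\phi_0(y)\quad\text{for all }x,y\in G.\]
\end{lemma}

\begin{proof}
It suffices to treat the real and imaginary parts of the functions $f^\psi$. By \eqref{smooth} and scaling, we may thus assume that $f$ is real and $|f|\le\phi_0$. Fix $y$ and put
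\[Tv(x)=\phi_0(y)^{-1}\int_Kv(xky)\,dk.\]
The operator $T$ preserves positivity and commutes with $\Delta$, and $T\phi_0=\phi_0$ by \eqref{product}. In particular $|T^nf|\le\phi_0$ for all $n\ge0$.

Harnack's inequality \cite[Corollary 8.21]{GT} states that on a given compact subset of $X$, every nonnegative solution $v$ of $\Delta v=-|\rho|^2v$ on $X$ is at most a fixed multiple of $v(e)$. Hence there is a constant $b$ such that $Tv(e)\le b\,v(e)$ for all such $v$. Applying this to the left translates of $v$ gives $Tv\le b\,v$ everywhere.

Let $s=\sup_X\,(Tf-f)/\phi_0$, which is finite. Then $v=s\phi_0-(Tf-f)$ is a nonnegative solution with $\inf_Xv/\phi_0=0$. For every $n\ge1$,
\[(ns-2)\phi_0\le ns\phi_0-T^nf+f=\sum_{i=0}^{n-1}T^iv\le(1+b+\dots+b^{n-1})\,v.\]
Dividing by $\phi_0$ and taking the infimum, we get $ns\le2$. As $n$ is arbitrary, $s\le0$, that is, $Tf\le f$. The same holds for $-f$, so $Tf=f$.
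\end{proof}

\subsection{Proof of Theorem \ref{main}(b)}
By (a), Lemma \ref{mean} applies to $f=f_0$. For $\eps>0$ let $w_\eps=c_\eps e^{-\eps\sigma}$, with $c_\eps>0$ chosen so that $\int_X\phi_0^2w_\eps\,dx=1$. This is possible by \eqref{growth}. Define a function on $K/M$ by
\[Q_\eps f(k)=\int_Xf(x)P(x,k)w_\eps(x)\,dx=\int_Xf(kx)P(x,e)w_\eps(x)\,dx.\]
The average of $P(\cdot,e)$ over the orbit $Kx$ is $\phi_0(x)$. So Minkowski's inequality gives
\begin{equation}\label{bound}
\|Q_\eps f\|_{L^p}\le\bigl\|Q_\eps|f|\bigr\|_{L^p}\le C_p\int_X\phi_0(x)P(x,e)w_\eps(x)\,dx=C_p.
\end{equation}

We show that $P_0Q_\eps f\to f$ pointwise as $\eps\to0$. Fix $y\in G$. By \eqref{symmetry},
\begin{equation}\label{first}
P_0Q_\eps f(y)=\int_Xf(x)\,\phi_0(y^{-1}x)\,w_\eps(x)\,dx.
\end{equation}
By \eqref{bound}, the same integral with $|f|$ in place of $f$ is at most $C_p\max_kP(y,k)$. On the other hand, averaging over $K$ and using Lemma \ref{mean}, we have
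\begin{equation}\label{second}
f(y)=\int_Xf(yx)\,\phi_0(x)\,w_\eps(x)\,dx=\int_Xf(x)\,\phi_0(y^{-1}x)\,w_\eps(y^{-1}x)\,dx.
\end{equation}
These integrals converge absolutely, because $|\sigma(y^{-1}x)-\sigma(x)|\le\sigma(y)$ and hence
\[|w_\eps(y^{-1}x)-w_\eps(x)|\le(e^{\eps\sigma(y)}-1)\,w_\eps(x).\]
Subtracting \eqref{first} from \eqref{second} and using this inequality again, we obtain
\[|f(y)-P_0Q_\eps f(y)|\le(e^{\eps\sigma(y)}-1)\,C_p\max_kP(y,k)\longrightarrow0.\]

By \eqref{bound} there is a sequence $\eps\to0$ along which $Q_\eps f$ has a weak-$*$ limit. This limit is a function $F\in L^p(K/M)$ if $p>1$ and a finite measure $\mu$ on $K/M$ if $p=1$, and it is real when $f$ is real. Since $P(y,\cdot)$ is continuous for each $y$, we conclude that $f=P_0F$, respectively $f=P_0\mu$. \qed

\section{Concluding Remarks}

{\bf 1.} The proof of Theorem \ref{manifold} is unchanged if, for a smooth positive weight $\omega$, we replace $dx$ by $\omega\,dx$ and $\dv V$ by $\omega^{-1}\dv(\omega V)$. Take $\omega=\phi_0^2$ on $X$, so that
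\[\omega^{-1}\dv(\omega\nabla u)=\phi_0^{-1}(\Delta+|\rho|^2)(\phi_0u).\]
Using $u_j=f_j^\psi/\phi_0$ and a constant $\Phi$, we see that a sequence which satisfies (ii) and $-(\Delta+|\rho|^2)f_j=c\,f_{j+1}$, with $c>0$, does not depend on $j$. For $p=1$ this covers sequences with $|f_j|\le CP(\cdot,e)$. These are the sequences to which the problem for the distinguished Laplacian is reduced in \cite[\S4]{RS}.

\medskip
{\bf 2.} Theorem \ref{manifold} with $\Phi$ constant shows that Theorem \ref{str} holds on every connected complete Riemannian manifold of polynomial volume growth. In particular the Euclidean theorem, whose distributional form is an input to the proof in \cite{RS}, is here a by-product.

\end{document}
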